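\documentclass[letterpaper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, geometry, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{questions}{Questions}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mn}{\mathrm{min}}
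\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}

\title{A local--global principle for birational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be smooth projective varieties over $\Qb$ with good minimal models. We prove that, apart from finitely many primes, every birational map between their reductions lifts to a birational map $X\dashrightarrow Y$, provided that the Picard number of $X$ does not jump. No bound on the degree of the map is assumed. In particular, if $h^{2,0}(X)=0$, for instance if $X$ is a strict Calabi--Yau manifold of dimension at least three, then $X$ and $Y$ are birational as soon as they are birational modulo infinitely many primes.
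\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study smooth projective varieties $X$ over $\Qb$ through their reductions $X_v$ at the finite places $v$ of $\Qb$. A property holds for \textit{almost all} $v$ if it holds away from finitely many residue characteristics. Two curves that are isomorphic modulo infinitely many primes are isomorphic, because their scheme of isomorphisms has finite type. Pluricanonical maps give the same conclusion for birational equivalence of varieties of general type. For abelian varieties, a density one set of reductions determines the isogeny class \cite{KL20}. In the other direction, a K3 surface in characteristic $p$ may have automorphisms that do not come from characteristic zero \cite{EO15}.

\begin{questions}
If $X_v$ and $Y_v$ are birational in infinitely many residue characteristics, are $X$ and $Y$ birational? Does every birational self-map of $X_v$ come from $X$ for almost all $v$?
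\end{questions}

Outside of general type there are two obstacles.
\begin{enumerate}
\item The reduction may carry new divisor classes. We call $v$ \textit{non-jumping} for $X$ if the Picard numbers satisfy $\rho(X_v)=\rho(X)$.
\item The degree of a birational map $X_v\dashrightarrow Y_v$ may be arbitrarily large compared with the residue characteristic. The maps are then not points of one scheme of finite type, and spreading out does not apply.
\end{enumerate}
The first obstacle produces counterexamples (Example~\ref{ex: jump}). We show that the second one does not. Recall that $X$ \textit{has a good minimal model} if it is birational to a projective $\Q$-factorial terminal variety with semiample canonical class.

\begin{introtheorem}\label{th: A}
Let $X$ and $Y$ be smooth projective varieties over $\Qb$ with good minimal models. Then for almost all places $v$ that are non-jumping for $X$, every birational map $X_v\dashrightarrow Y_v$ is the reduction of a birational map $X\dashrightarrow Y$.
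\end{introtheorem}

If $H^2(X,\Os_X)=0$, then almost all places are non-jumping, and both questions have a positive answer.

\begin{introtheorem}\label{th: B}
Let $X$ and $Y$ be as in Theorem~\ref{th: A}, and suppose that $H^2(X,\Os_X)=0$.
\begin{enumerate}
\item If $X_v$ and $Y_v$ are birational in infinitely many residue characteristics, then $X$ and $Y$ are birational.
\item For almost all $v$, reduction is a surjective homomorphism $\Bir(X)\to\Bir(X_v)$.
\end{enumerate}
\end{introtheorem}

When the canonical classes are torsion, isomorphisms lift to isomorphisms (Theorem~\ref{th: iso}). To our knowledge these statements were not available even for Calabi--Yau threefolds.

The closest earlier results are of two kinds. Serebrennikov \cite{Ser26a, Ser26b, Ser26c} proved the analogue for families in characteristic zero: in a family of good minimal models, the fibers birational to a given variety form a constructible set. He also proved that polarizations of a given volume are finite in number up to birational automorphisms, and we use this as Theorem~\ref{th: Ser}. In mixed characteristic, Lieblich and Maulik \cite{LiM18} compared the automorphisms of a K3 surface with those of a suitable lift, and Liedtke and Satriano \cite{LS14} compared the liftings of birational Calabi--Yau threefolds. In Theorem~\ref{th: A} both lifts are prescribed and the dimension is arbitrary.

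Here is the plan of the proof. A birational map carries a polarization of $Y_v$ to a mobile line bundle on $X_v$, which lifts to $X$. The main step is to show that the lift keeps its volume along the Iitaka fibration (Theorem~\ref{th: volume}). In characteristic zero such statements are proved by running a minimal model program on the total space, see \cite[Lemma 3.1]{HMX18} and \cite[Lemma 2.11]{Xu26}. We use instead Siu's inductive extension method \cite{Siu98, Pau07}, with Bhatt's vanishing theorem \cite{Bha20} in place of Nadel vanishing. This removes base loci of codimension at least two on the special fiber. A divisorial base locus would contradict the differentiability of the volume in characteristic zero. Once the volume is known, Serebrennikov's theorem puts the lift into a finite list independent of $v$, and spreading out applies.

\begin{remark}
Good minimal models exist for non-uniruled varieties of dimension at most three, and a smooth variety with torsion canonical class is its own good minimal model. Their existence for all non-uniruled varieties has recently been announced, see \cite[Section 1]{Xu26}. We do not use this, but it would extend Theorems~\ref{th: A} and~\ref{th: B} to all such varieties. We prove nothing about uniruled varieties, and we do not claim that $\Bir(X)\to\Bir(X_v)$ is injective in general.
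\end{remark}

\section{Preliminaries}

\subsection{Notation and conventions}
Line bundles are written additively. A linear system is \textit{mobile} if it is non-empty and has no fixed divisor. Let $L$ be a line bundle on a projective variety of dimension $n$. For a subspace $V\subseteq H^0(L)$, let $V^i\subseteq H^0(iL)$ be the span of the $i$-fold products, and put $\vol(V)=\lim n!\dim V^i/i^n$. Volumes are unchanged by field extensions. We use the following facts.
\begin{itemize}
\item In any characteristic, $\vol$ is continuous on real divisor classes and $\vol^{1/n}$ is concave on the big cone. If $L$ is big, then $\vol(H^0(\ell L))/\ell^n\to\vol(L)$ as $\ell\to\infty$ (Fujita approximation). See \cite{LM09}.
\item In characteristic zero, $\vol$ is differentiable on the big cone \cite{BFJ09}.
\end{itemize}

A \textit{place} $v$ is an extension to $\Qb$ of a $p$-adic valuation. Its valuation ring $\Os_v$ is henselian, with residue field $\kappa(v)\cong\overline{\mathbb{F}}_p$. Finitely many varieties, maps and line bundles over $\Qb$ have flat models over a ring $\Os=\Os_k[1/N]$, where $k\subset\Qb$ is a number field. We enlarge $k$ and $N$ when convenient. If $\X$ is the model of a variety $X$, then $X_v=\X\otimes\kappa(v)$. For almost all $v$ the scheme $X_v$ is integral, and the local ring of $\X\otimes\Os_v$ at its generic point is a valuation ring of $\Qb(X)$, the \textit{Gauss ring}.

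\begin{definition}
A birational map $\varphi\colon X\dashrightarrow Y$ \textit{has a reduction} at $v$ if it identifies the two Gauss rings. The induced birational map $\varphi_v\colon X_v\dashrightarrow Y_v$ is its \textit{reduction}.
\end{definition}

Reduction respects compositions and inverses, and a given $\varphi$ has a reduction at almost all $v$.

\subsection{Reduction modulo primes}
The argument for the first lemma goes back to Raynaud \cite{Ray79}.

\begin{lemma}\label{lem: Pic}
Let $X$ be a smooth projective variety over $\Qb$. For almost all non-jumping $v$, the specialization map $\Pic(X)\to\Pic(X_v)$ is surjective. If $H^2(X,\Os_X)=0$, then almost all $v$ are non-jumping.
\end{lemma}

\begin{proof}
We may assume that line bundles on $\X$ generate the N\'eron--Severi group of $X$, that $H^2(\X,\Os_\X)$ is free, and that $\Pic^0_{\X/\Os}$ is an abelian scheme. Let $p>2$ be unramified in $k$, and put $W=W(\kappa(v))$. On the formal completion of $\X_W$ the logarithm identifies $1+p\Os_{\X_W}$ with the structure sheaf. By Grothendieck's existence theorem, the cokernel $C$ of $\Pic(\X_W)\to\Pic(X_v)$ therefore embeds in $H^2(\X_W,\Os_{\X_W})$. So $C$ is torsion-free, and $C=0$ if $H^2(X,\Os_X)=0$. Specialization is injective on numerical classes, so the second claim follows.

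If $v$ is non-jumping, then $C$ is also torsion, because numerically trivial line bundles over $\overline{\mathbb{F}}_p$ are torsion. Thus $C=0$. Every line bundle on $X_v$ then differs from the restriction of a line bundle on $\X$ by a point of $\Pic^0_{\X/\Os}(\kappa(v))$, and this point lifts to $\Os_v$.
\end{proof}

\begin{lemma}[cf. \cite{MM64}]\label{lem: MM}
Let $X$ be a smooth projective variety over $\Qb$ of non-negative Kodaira dimension. For almost all $v$, every element of $\Bir(X)$ has a reduction at $v$.
\end{lemma}

\begin{proof}
For almost all $v$ the variety $X_v$ is smooth and has a non-zero pluricanonical form, so it is not ruled. Work over a number field of definition of $\gamma\in\Bir(X)$. The image of the Gauss valuation under $\gamma$ is a divisorial valuation centered in the special fiber of a regular model, and its residue field is not ruled. By Abhyankar's lemma \cite[VI.1.2]{Kol96} its center is a divisor. So it is the Gauss valuation.
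\end{proof}

\begin{lemma}\label{lem: sections}
Let $G$ and $\Z$ be $\Os$-schemes of finite type, and let $\Z$ have geometrically integral fibers. Let $I\to G\times_\Os\Z$ be a separated morphism of finite type that is quasi-finite over $k$. Then the following holds for almost all $v$. If $g_0\in G(\kappa(v))$ and $\sigma_0$ is a rational section of $I_{g_0}\to Z_v$, then $g_0$ lifts to some $g\in G(\Os_v)$ such that $\sigma_0$ extends to a section of $I_g$ over an open subset of $\Z\otimes\Os_v$ meeting $Z_v$.
\end{lemma}

\begin{proof}
After enlarging $N$, the morphism is quasi-finite. Decompose the fiber of $I$ over a geometric generic point of $G_k$ into irreducible components, and spread out. This gives an integral smooth $\Os$-scheme $G'\to G$ and closed subschemes $I_a\subseteq I\times_GG'$ with the following properties.
\begin{itemize}
\item The $I_a$ cover $I\times_G G'$, and their fibers over $G'$ are geometrically integral.
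\item The degree of a fiber of $I_a$ over the corresponding fiber of $G'\times\Z$ is constant. It is taken to be zero if the map is not dominant.
\item If this degree is one, then $I_a\to G'\times\Z$ has a section over an open set meeting every fiber over $G'$.
\end{itemize}
By Noetherian induction, the images of finitely many such $G'$ cover $G_k$. By Chevalley's theorem they cover $G$ after enlarging $N$.

Lift $g_0$ to a $\kappa(v)$-point of some $G'$. By quasi-finiteness, the closure of the image of $\sigma_0$ is the fiber of some $I_a$ of degree one. The chosen point lifts to $G'(\Os_v)$ by Hensel's lemma, and the third property gives the section.
\end{proof}

\subsection{Frobenius roots and differential operators}
From here to the end of Section~\ref{sec: zero}, $(R,\fm)$ is a complete discrete valuation ring of characteristic zero with algebraically closed residue field of characteristic $p$. We fix a smooth projective $R$-scheme $\X$ with geometrically connected fibers $X_0$ and $X_\eta$ of dimension $n\ge1$. We write $K$ for its relative canonical bundle and fix a very ample line bundle $A$ on $\X$. The subscripts $0$ and $\eta$ denote restriction to the fibers.

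Let $q=p^e$. For an ideal $\mathfrak a\subseteq\Os_{X_0}$, its \textit{Frobenius root} $\mathfrak a^{[1/q]}$ is the smallest ideal $\mathfrak d$ with $\mathfrak a\subseteq\mathfrak d^{[q]}$, see \cite{BMS08}. The trace $\Tr^e\colon\Fr^e_*\omega_{X_0}\to\omega_{X_0}$ maps $\Fr^e_*(\mathfrak a\,\omega_{X_0})$ onto $\mathfrak a^{[1/q]}\omega_{X_0}$. We have
\[
(\mathfrak a\,\mathfrak d^{[q]})^{[1/q]}=\mathfrak a^{[1/q]}\mathfrak d,\qquad(\mathfrak a^{[1/q']})^{[1/q]}=\mathfrak a^{[1/qq']},
\]
and if $\mathfrak a\neq0$, then $\mathfrak a^{[1/q]}=\Os_{X_0}$ for $q\gg0$.

\begin{lemma}\label{lem: chain}
Let $\fc_0\subseteq\Os_{X_0}$ be an ideal whose zero locus has codimension at least two. There are powers $q_j$ of $p$ such that the ideals $\fc_{j+1}=(\fc_j^{q_j})^{[1/q_j]}$ equal $\Os_{X_0}$ for $j\gg0$.
\end{lemma}

\begin{proof}
We always have $\fc\subseteq(\fc^q)^{[1/q]}$. By the Noetherian property, it suffices to show that this inclusion is strict for some $q$ when the zero locus of $\fc$ is non-empty of codimension at least two. Otherwise $\fc^q=\fc^{[q]}$ for all $q$. Localize at a generic point of the zero locus. Then $\fc$ is primary to the maximal ideal of a local ring of dimension at least two, so its analytic spread is at least two. Hence the number of generators of $\fc^q$ is unbounded, while that of $\fc^{[q]}$ is bounded. This is a contradiction.
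\end{proof}

The next lemma is a version, valid in all characteristics, of the differentiation argument in \cite{ELMNP09}.

\begin{lemma}\label{lem: diff}
There is an integer $c>0$ with the following property. Let $s$ be a section of any line bundle $L$ on $\X$, and let $s|_{X_0}\ne0$ vanish to order at most $\nu$ along a prime divisor $P\subset X_0$. Then $L+c(\nu+1)A$ has a section on $\X$ that does not vanish identically on $P$.
\end{lemma}

\begin{proof}
The sheaf $\mathcal D^\nu$ of relative differential operators $L\to L$ of order at most $\nu$ is locally free. Its restriction to $X_0$ is filtered by the divided powers $\Gamma^iT$ of $T=T_{X_0}$, where $0\le i\le\nu$. These do not depend on $L$.

We bound their regularity. Choose a left resolution $B_\bullet\to T$ in which $B_j$ is a sum of copies of $-c_jA_0$ with $c_j>0$, and put $c'=\max_{j\le n}c_j$. Let $\mathbf B_\bullet$ be the simplicial sheaf given by the Dold--Kan correspondence, so that $\mathbf B_j$ is a sum of copies of $B_0,\dots,B_j$. On affine open sets $\mathbf B_\bullet\to T$ is a simplicial homotopy equivalence, and any functor preserves these. Hence $\Gamma^i\mathbf B_\bullet$ is a left resolution of $\Gamma^iT$. Its terms in degrees at most $n$ are sums of line bundles $-aA_0$ with $a\le ic'$. So the Castelnuovo--Mumford regularity of $\Gamma^iT$ is at most $c(i+1)$ for a constant $c$.

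It follows that $\mathcal D^\nu\otimes c(\nu+1)A$ restricts to a globally generated sheaf on $X_0$ with $H^1=0$. In particular, all sections of this restriction lift to $\X$. At a general point $x\in P$ the $\nu$-jet of $s|_{X_0}$ is non-zero. So some global operator sends $s$ to a section that does not vanish at $x$.
\end{proof}

\section{Main results}

\subsection{Extension from the special fiber}
For a line bundle $L$ on $\X$, the image of $H^0(\X,L)\to H^0(X_0,L_0)$ has dimension $h^0(X_\eta,L_\eta)$. Let $\fb(L)\subseteq\Os_{X_0}$ be the base ideal of this image. Then $\fb(L)\fb(L')\subseteq\fb(L+L')$.

\begin{construction}\label{constr: blowup}
Suppose that $\fb=\fb(L)\ne0$. Let $\mu\colon\X'\to\X$ be the normalized blow-up of the base ideal of $L$, and let $\mathcal P\subseteq\mu^*L$ be the line bundle generated by the global sections of $L$. The map $\mu$ is an isomorphism at the generic point of $X_0$. Let $S\subset\X'$ be the strict transform of $X_0$. Sections of $iL_0\otimes\fb^i$ pull back to sections of $i\mathcal P|_S$. Since $\mathcal P$ is nef and $\X'$ is flat over $R$, we obtain
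\begin{equation}\label{eq: vol}
\vol(L_\eta)\ \ge\ \mathcal P_\eta^n\ \ge\ (\mathcal P|_S)^n\ \ge\ \limsup_i\frac{n!}{i^n}\,h^0(X_0,iL_0\otimes\fb^i).
\end{equation}
\end{construction}

We write $H^i_\fm$ for the cohomology of $R\Gamma_\fm R\Gamma$.

\begin{theorem}[{\cite{Bha20}, \cite[Corollary 3.7]{BMP23}}]\label{th: Bhatt}
Let $\X'$ be an integral flat projective $R$-scheme, and let $\mathcal P$ be a semiample line bundle on it that is big on the generic fiber. For $i<\dim\X'$, every class in $H^i_\fm(\X',-\mathcal P)$ vanishes on some integral finite cover of $\X'$.
\end{theorem}

The duality argument in the next proof is that of \cite[Section 7]{BMP23}, and the use of regularity at the end is due to Keeler \cite{Kee08}.

\begin{lemma}\label{lem: step}
Let $L$ be a line bundle on $\X$, let $\Sigma\ge0$ be a divisor on $X_0$, and let $\fc\ne0$ be an ideal on $X_0$. Suppose that $\fc(-\Sigma)\subseteq\fb(L)$ and that $\fc\otimes(L_0-\Sigma-(n+1)A_0)$ is globally generated. Then for every power $q$ of $p$,
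\[
(\fc^q)^{[1/q]}(-\Sigma)\subseteq\fb(L+K).
\]
\end{lemma}

\begin{proof}
Apply Construction~\ref{constr: blowup}. By the hypotheses, the last term of \eqref{eq: vol} is positive, so $\mathcal P_\eta$ is big. Consider the exact sequence
\[
H^n_\fm(\X',-\mathcal P)\to H^n(S,-\mathcal P)\to H^{n+1}_\fm(\X',\Os_{\X'}(-S)\otimes(-\mathcal P)),
\]
and let $J$ be the image of the first map. By Grothendieck and local duality, the second map is dual to the residue map
\[
H^0(\X',\omega_{\X'}(S)\otimes\mathcal P)\to H^0(S,\omega_S\otimes\mathcal P).
\]
So every section of $\omega_S\otimes\mathcal P$ that annihilates $J$ is a residue. A section of $\omega_{\X'}(S)\otimes\mathcal P$ pushes forward to a section of $\omega_\X(X_0)\otimes L\cong K+L$, and under this isomorphism the residue becomes restriction to $X_0$. Therefore a section annihilating $J$, viewed on $X_0$, lifts to $H^0(\X,K+L)$.

The space $J$ is finite-dimensional. By Theorem~\ref{th: Bhatt}, preimages of a basis of $J$ vanish on a finite cover of $\X'$. Choosing a subvariety of the cover over $S$, we get a finite surjection of varieties $h\colon S'\to S$ with $h^*J=0$. Take a linear retraction of the function field of $S'$ onto that of $S$. For a suitable effective divisor $C$ on $X_0$, it gives an $\Os_S$-linear map $h_*\Os_{S'}\to\Os_S(\mu^*C)$ that extends the inclusion of $\Os_S$. Since $h^*$ commutes with Frobenius, $J$ maps to zero under
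\[
H^n(S,-\mathcal P)\to H^n(S,-p^e\mathcal P)\to H^n(S,-p^e\mathcal P+\mu^*C)
\]
for every $e$. Dually, the Frobenius traces of all sections of $\omega_S\otimes(p^e\mathcal P-\mu^*C)$ annihilate $J$. Regular $n$-forms on open subsets of $X_0$ give sections of $\omega_S$, by pulling back to the normalization of $S$. We conclude that for every $e$ the space
\begin{equation}\label{eq: traces}
\Tr^e H^0\big(X_0,\ \fb(L)^{p^e}\otimes(K_0+p^eL_0-C)\big)
\end{equation}
consists of sections of $K_0+L_0$ that lift to $\X$.

Let $p^e=qq'$ with $q'\gg0$. By Serre vanishing, $\Fr^e_*(K_0-C+p^e(n+1)A_0)$ is $0$-regular with respect to $A_0$, and hence globally generated. Multiply by $p^e$-fold products of sections of $\fc\otimes(L_0-\Sigma-(n+1)A_0)$. This shows that
\[
\Fr^e_*\big(\fc^{p^e}\otimes(K_0+p^eL_0-p^e\Sigma-C)\big)
\]
is globally generated. Its global sections occur in \eqref{eq: traces}, so $\fb(L+K)$ contains $(\fc^{p^e}(-C))^{[1/p^e]}(-\Sigma)$. Finally, $\fc^{qq'}\supseteq(\fc^q)^{[q']}$ gives
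\[
(\fc^{qq'}(-C))^{[1/qq']}\supseteq\big(\fc^q\cdot\Os_{X_0}(-C)^{[1/q']}\big)^{[1/q]}=(\fc^q)^{[1/q]}.\qedhere
\]
\end{proof}

We now run Siu's induction.

\begin{proposition}\label{prop: Siu}
Let $L$ be a line bundle on $\X$ with $\fb(L)\neq0$. Write $\fb(L)=\fc_0(-\Phi)$, where $\Phi\ge0$ is a divisor on $X_0$ and the zero locus of $\fc_0$ has codimension at least two. Then the following holds for all $N\gg0$. If $V\subseteq H^0(X_0,L_0+NK_0)$ is a non-zero subspace of sections vanishing on $\Phi$, then
\[
\vol(L_\eta+NK_\eta)\ge\vol(V).
\]
\end{proposition}

\begin{proof}
Take the ideals $\fc_j$ of Lemma~\ref{lem: chain}, take any $N$ with $\fc_N=\Os_{X_0}$, and put $M=L+NK$. Choose a positive multiple $B$ of $A$ such that
\[
\fc_j\otimes(B_0+L_0+jK_0-\Phi-(n+1)A_0)
\]
is globally generated for $0\le j<N$. We claim that if $\Sigma$ is a sum of $k$ members of the linear system $|V|$, then
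\[
\Os_{X_0}(-\Sigma)\subseteq\fb(B+kM).
\]
This is clear for $k=0$. Assume it for $k$. Then the inclusion
\[
\fc_j(-\Sigma-\Phi)\subseteq\fb(B+kM+L+jK)
\]
holds for $j=0$. As $\Sigma\sim kM_0$, Lemma~\ref{lem: step} applies with the divisor $\Sigma+\Phi$ and carries this inclusion from $j$ to $j+1$. For $j=N$ we get $\Os_{X_0}(-\Sigma-\Phi)\subseteq\fb(B+(k+1)M)$. Every member of $|V|$ contains $\Phi$, so the claim holds for $k+1$.

By the claim, $\fb(B+kM)$ contains the $k$-th power of the base ideal of $V$. Hence \eqref{eq: vol} gives $\vol(B_\eta+kM_\eta)\ge k^n\vol(V)$. Divide by $k^n$ and let $k\to\infty$.
\end{proof}

\subsection{Kodaira dimension zero}\label{sec: zero}
It remains to control the divisor $\Phi$. In the next theorem the reader may first take $K$ torsion, $E=0$ and $\pi=\mathrm{id}$.

\begin{theorem}\label{th: volume}
Suppose that $rK\sim E$ for some $r>0$ and some effective divisor $E$ on $\X$ that is flat over $R$. Suppose that the components of $E_\eta$ are exactly the exceptional divisors of a birational morphism $\pi$ from $X_\eta$ to a normal projective variety. Let $D$ be a line bundle on $\X$ such that $D_0$ is big and $|D_0|$ is mobile. If $\pi_*D_\eta$ and $\pi_*A_\eta$ are $\Q$-Cartier, then
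\[
\vol(\pi_*D_\eta)=\vol(D_0+bE_0)\quad\text{for all } b\gg0.
\]
\end{theorem}

\begin{proof}
Choose an integer $T>0$ such that $D+TA$ is ample. Put
\[
L_t=D+tA+bE,\qquad g(t)=\vol(L_{t,\eta}),\qquad h(t)=\vol(L_{t,0}).
\]
Here $b$ is any positive integer so large that the exceptional divisor $L_{t,\eta}-\pi^*\pi_*L_{t,\eta}$ is effective for all $t\in[0,T+1]$. For these $t$ and all $N\ge0$,
\begin{equation}\label{eq: stable}
g(t)=\vol(\pi_*L_{t,\eta})=\vol(L_{t,\eta}+NK_\eta).
\end{equation}
Semicontinuity gives $g\le h$. We must prove that $g(0)=h(0)$.

Call a rational number $t>0$ \textit{admissible} if, for some $\ell$, the ideal $\fb(\ell L_t)$ is non-zero and its divisorial part is supported on $E_0$. The same then holds for all multiples of $\ell$, and every larger rational number is admissible. The number $T$ is admissible. Let $t_0\le T$ be the infimum of the admissible numbers.

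\textit{Step 1. We have $g=h$ on $[t_0,T+1]$.} Let $t\le T+1$ be admissible. Apply Proposition~\ref{prop: Siu} to $L=\ell L_t$, with $N$ divisible by $r$ and so large that $(N/r)E_0\ge\Phi$. Let $V$ be the space $H^0(X_0,\ell L_{t,0})$ multiplied by the equation of $(N/r)E_0$. By \eqref{eq: stable} we get $\ell^ng(t)\ge\vol(H^0(\ell L_{t,0}))$. Fujita approximation gives $g(t)\ge h(t)$, and the claim follows by continuity.

It now suffices to show that $t_0=0$. Suppose that $t_0>0$. Note that $g(t_0)=h(t_0)>0$.

\textit{Step 2. A fixed divisor appears at a linear rate below $t_0$.} Choose a rational $t_1\in(t_0/2,t_0)$ with $g(t_1)>0$, and choose $\ell_1$ with $\fb(\ell_1L_{t_1})\ne0$. Let $P_1,\dots,P_u$ be the prime divisors of $X_0$, not contained in $E_0$, along which this ideal vanishes. Let $t\in(t_1,t_0)$ be rational and let $\ell$ be sufficiently divisible. Then $\fb(\ell L_t)\supseteq\fb(\ell_1L_{t_1})^{\ell/\ell_1}$. So, outside $E_0$, the ideal $\fb(\ell L_t)$ vanishes along no prime divisors other than the $P_i$. Let $\nu_\ell$ be its largest order along them.

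By Lemma~\ref{lem: diff}, the number $t+c(\nu_\ell+1)/\ell$ is admissible, so it is at least $t_0$. Put $\delta=(t_0-t)/2c$. Then $\nu_\ell\ge\delta\ell$ for large $\ell$. Hence for one of the divisors $P=P_i$ and infinitely many $\ell$,
\begin{equation}\label{eq: drop}
h^0(X_\eta,\ell L_{t,\eta})\le h^0(X_0,\ell L_{t,0}-\delta\ell P).
\end{equation}

\textit{Step 3. The volume drops at a linear rate.} Choose an integer $a>0$ such that every $aA_0-P_i$ is globally generated. Assume that $t$ is so close to $t_0$ that $a\delta\le t_0/4$. For $0\le j<\delta\ell$ write
\[
\ell L_{t,0}-jP=\ell(D_0+bE_0)+j(aA_0-P)+(\ell t-ja)A_0.
\]
The first two summands have sections that do not vanish identically on $P$, because $|D_0|$ is mobile and $P\not\subseteq E_0$. Also $\ell t-ja\ge\ell t_0/4$, and $A_0$ is very ample. So the image of $H^0(X_0,\ell L_{t,0}-jP)$ under restriction to $P$ has dimension at least $(\ell t_0/4)^{n-1}/(n-1)!$. Summing over $j$ and using \eqref{eq: drop}, we obtain
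\begin{equation}\label{eq: kink}
g(t)\le h(t)-\varepsilon(t_0-t),\qquad\text{where }\varepsilon=\frac{n}{2c}\Big(\frac{t_0}{4}\Big)^{n-1}>0.
\end{equation}

\textit{Step 4. Contradiction.} The generic fiber has characteristic zero and $g(t_0)>0$, so $g$ is differentiable at $t_0$. By Step 1, the right derivative of $h$ at $t_0$ is $g'(t_0)$. Since $h^{1/n}$ is concave, for $x\to0^+$ we have
\[
h(t_0-x)\le h(t_0)-g'(t_0)x+o(x)=g(t_0-x)+o(x).
\]
This contradicts \eqref{eq: kink}.
\end{proof}

\subsection{Polarized models of the Iitaka fiber}
We return to varieties over $\Qb$. Let $X_\mn$ be a good minimal model, and let $X_\mn\to Z$ be the fibration defined by its canonical class. Put $\Bbbk=\Qb(Z)$. Let $F_\mn$ be the generic fiber, and suppose that $n=\dim F_\mn\ge1$. We need two finiteness theorems.

\begin{theorem}[{\cite[last theorem of the introduction]{Ser26c}}]\label{th: Ser}
Fix $w\in\Q$. Consider the Weil divisors $M$ on $X_\mn$ that are big and movable over $Z$ and satisfy $\vol(M|_{F_\mn})=w$. The numerical classes of the restrictions $M|_{F_\mn}$ form finitely many orbits under the group of pseudo-automorphisms of $X_\mn$ over $Z$.
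\end{theorem}

\begin{theorem}[Birkar]\label{th: Birkar}
Given $n$ and $d$, there is an integer $m>0$ with the following property. Let $P$ be a projective klt variety of dimension $n$ over an algebraically closed field of characteristic zero, with $K_P\sim_\Q0$. If $D$ is an ample $\Q$-Cartier Weil divisor on $P$ with $D^n=d$, then $mD$ is a very ample Cartier divisor.
\end{theorem}

Indeed, by \cite[Corollaries 1.4 and 1.6]{Bir23}, a bounded multiple of $D$ is linearly equivalent to an effective divisor $D'$, and the couples $(P,\operatorname{Supp}D')$ are bounded. Then \cite[Lemma 2.24]{Bir19} bounds the Cartier index, and effective very ampleness \cite{Kol93} applies.

\begin{proposition}\label{prop: list}
Fix $d>0$. There are an integer $m>0$ and finitely many geometrically normal projective varieties $P_j\subseteq\Pp^{N_j}_\Bbbk$ of degree $m^nd$ with the following property. For every Weil divisor $D$ on $F_\mn$ with $\vol(D)=d$, some basis of $H^0(F_\mn,mD)$ defines a birational map onto one of the $P_j$.
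\end{proposition}

\begin{proof}
The divisor $D$ is big and $\Q$-Cartier, and $K_{F_\mn}\sim_\Q0$. By \cite{BCHM10}, over $\overline\Bbbk$ it has an ample model $\alpha\colon F_\mn\dashrightarrow P$. This is a birational contraction onto a klt variety with $K_P\sim_\Q0$, and $\alpha_*D$ is an ample Weil divisor with the same section ring as $D$. Take $m$ from Theorem~\ref{th: Birkar}. Then $\alpha$ is given by $|mD|$. So $\alpha$ and the polarized variety $(P,\Os_P(1))$, of degree $m^nd$, are defined over $\Bbbk$. We must show that these polarized varieties fall into finitely many $\Bbbk$-isomorphism classes.

Let $M$ be the mobile part of $|mD|$. It has volume $m^nd$, and it extends to a Weil divisor on $X_\mn$ that is big and movable over $Z$. Applying a pseudo-automorphism over $Z$ to $D$ does not change $(P,\Os_P(1))$. By Theorem~\ref{th: Ser}, we may therefore fix the numerical class of $M$.

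Let $a\colon W\to F_\mn$ and $a'\colon W\to P$ resolve $\alpha$. Then $a^*M$ is the sum of $a'^*\Os_P(1)$ and an effective $a$-exceptional divisor. The latter is also $a'$-exceptional, as $\alpha$ is a contraction. Hence $a'^*\Os_P(1)$ is the positive part of the divisorial Zariski decomposition of $a^*M$, and its numerical class depends only on that of $M$. This class determines the curves contracted by $a'$. So the $\Bbbk$-variety $P$ and the numerical class of $\Os_P(1)$ are fixed.

Finally we pass from numerical to linear equivalence. The group $\Aut^0(P)$ is an abelian variety, and the homomorphism
\[
\Aut^0(P)\to\Pic^0(P),\qquad\gamma\mapsto\gamma^*\Os_P(1)-\Os_P(1),
\]
is surjective. This follows from \cite[Theorem 4.8]{Amb05}, as explained in \cite[Section 3.3]{Ser26b}. The homomorphism depends only on the numerical class of $\Os_P(1)$. By Poincar\'e reducibility, its image on $\Bbbk$-points contains $e\Pic^0(P)(\Bbbk)$ for some integer $e>0$. By the Lang--N\'eron theorem, $\Pic^0(P)(\Bbbk)$ is finitely generated modulo a divisible subgroup, so this image has finite index. As $\Pic^\tau(P)/\Pic^0(P)$ is finite, the line bundles in the given numerical class form finitely many $\Aut^0(P)(\Bbbk)$-orbits.
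\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem~\ref{th: A}]
Let $X'\to X$ be a birational morphism of smooth projective varieties. For almost all $v$, both $\rho(X')-\rho(X)$ and $\rho(X'_v)-\rho(X_v)$ equal the number of exceptional prime divisors. So the statement depends only on the birational classes of $X$ and $Y$. We may thus assume that there are birational morphisms $\pi\colon X\to X_\mn$ and $Y\to Y_\mn$ to good minimal models.

Fix a sufficiently divisible $r$ such that $|rK_X|$ and $|rK_Y|$ define the fibrations $f\colon X\to Z$ and $f'\colon Y\to Z'$ onto the canonical models, together with projective embeddings of $Z$ and $Z'$. Since $X_\mn$ is terminal,
\[
rK_X\sim f^*\Os_Z(1)+E,
\]
where $E\ge0$ is supported on exactly the $\pi$-exceptional divisors. Define $E'$ on $Y$ in the same way. Let $F$, $F_\mn$, $F'$ and $Q$ be the generic fibers of $X$, $X_\mn$, $Y$ and $Y_\mn$. Fix a very ample line bundle $H$ on $Y_\mn$, and let $d$ be its degree on $Q$.

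We spread out all these data. We write $F_v$, $F'_v$ and $Q_v$ for the geometric generic fibers of the reductions. For almost all $v$ the following hold.
\begin{enumerate}
\item[(a)] The varieties $X_v$ and $Y_v$ are smooth, and their $r$-canonical maps are $f_v$ and $f'_v$.
\item[(b)] The fibers $F_v$ and $F'_v$ are smooth and connected. Their only $r$-canonical divisors are the restrictions $E_v$ of $E$ and $E'_v$ of $E'$.
\item[(c)] The variety $Q_v$ is normal of degree $d$. The morphism $F'_v\to Q_v$ is birational and contracts $E'_v$.
\item[(d)] The conclusions of Lemmas~\ref{lem: Pic} and~\ref{lem: MM} hold for $X$.
\end{enumerate}
We will exclude finitely many further primes, depending only on $X$ and $Y$.

Let $v$ be non-jumping, and let $\psi\colon X_v\dashrightarrow Y_v$ be birational. By (a), $\psi$ covers a projective linear isomorphism $g_0\colon Z_v\to Z'_v$. Put $n=\dim F=\dim F'$. If $n=0$, we go directly to Step 4, with $P_1=\Spec\Bbbk$, $m=1$ and $\alpha=f$. So assume that $n\ge1$.

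\textit{Step 1. A line bundle on $X_v$.} Let $D_v$ be the line bundle of the mobile linear system on $X_v$ obtained by transporting $|H_v|$ along $\psi$. Its restriction to $F_v$ has volume at least $d$, since the system maps $F_v$ birationally onto $Q_v$.

Every prime divisor of $Q_v$ corresponds to a prime divisor $\Delta$ of $F'_v$ outside $E'_v$. By (b), the $r$-canonical form of $F'_v$ is, up to a scalar, the pullback of that of $F_v$. As it does not vanish along $\Delta$, the Jacobian of $\psi^{-1}$ does not vanish there. So $\Delta$ maps birationally onto a prime divisor of $F_v$ outside $E_v$.

Thus an open subset of $Q_v$ with complement of codimension at least two is identified with an open subset of $F_v\smallsetminus E_v$. On it $D_v\cong H_v$, since both belong to the same mobile system. By normality of $Q_v$ we get, for all $i,b\ge0$, inclusions
\begin{equation}\label{eq: incl}
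H^0(F_v,i(D_v+bE_v))\subseteq H^0(Q_v,iH_v)
\end{equation}
that preserve ratios of sections. In particular, $D_v+bE_v$ has volume exactly $d$ on $F_v$.

\textit{Step 2. Its lift has the same volume.} By Lemma~\ref{lem: Pic}, $D_v$ lifts to a line bundle $D$ on $X$. Let $k'\supseteq k$ be a number field over which $D$ is defined. Let $R_0$ be the local ring, at the generic point of the special fiber, of the model of $Z$ over $\Os_v\cap k'$. It is a discrete valuation ring, and $F$ has a smooth projective model over it.

Extend $R_0$ to a complete discrete valuation ring with algebraically closed residue field. Theorem~\ref{th: volume} applies to the resulting family, with $A$ restricted from the model of $X$. Its $\Q$-Cartier hypothesis holds because $X_\mn$ is $\Q$-factorial. By Step 1,
\[
\vol(\pi_*D|_{F_\mn})=d.
\]
Take $m$ and the varieties $P_j$ from Proposition~\ref{prop: list}. They do not depend on $v$ or $\psi$. For $b\gg0$, some basis $s_0,\dots,s_{N_j}$ of
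\[
H^0(F,m(D+bE))=H^0(F_\mn,m\pi_*D)
\]
defines a birational map $\alpha\colon F\dashrightarrow P_j$ over $\Bbbk$, for some $j$.

\textit{Step 3. An isomorphism of polarized varieties.} Discard the $P_j$ that are not birational to $F$. For each remaining $j$, fix once and for all a birational map $\alpha_j\colon F\dashrightarrow P_j$. Spread $P_j$ out to a flat family $\mathcal P_j$ over an open subset of the model $\Z$ of $Z$. For almost all $v$, every $\alpha_j$ has a reduction, and the geometric generic fiber $P_{j,v}$ is normal, has degree $m^nd$, and lies in no hyperplane. The map $\alpha_j^{-1}\circ\alpha$ is an element of $\Bir(X)$. By Lemma~\ref{lem: MM}, $\alpha$ has a reduction $\alpha_v$ as well.

Enlarge $k'$ so that the $s_i$ are defined over $k'(Z)$. Rescale them by a common factor so that $s_0$ extends over $R_0$ with non-zero restriction to the special fiber. The functions $s_i/s_0$ are pullbacks of affine coordinates on $P_j$, so they lie in the Gauss ring. Hence all $s_i$ extend over $R_0$, and their restrictions define $\alpha_v$. By \eqref{eq: incl}, the birational map
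\[
\beta_0=\alpha_v\circ\psi^{-1}\colon Q_v\dashrightarrow P_{j,v}
\]
is given by a subspace $V\subseteq H^0(Q_v,mH_v)$. Moreover, $\vol(V)=\deg P_{j,v}=\vol(mH_v)$.

The system $V$ has no base points. Indeed, at a base point all elements of $V^i$ would vanish to order at least $i$. Since $H_v$ is ample, $imH_v$ separates jets of order proportional to $i$ at that point, which would force $\vol(V)<\vol(mH_v)$. So $\beta_0$ is a finite birational morphism onto a normal variety. It is therefore an isomorphism, and $\beta_0^*\Os(1)\cong mH_v$. By construction it is defined over the function field of $Z_v$.

\textit{Step 4. Lifting.} Let $G$ be the $\Os$-scheme of projective linear isomorphisms from $\Z$ to the model $\Z'$ of $Z'$. Spread $Q$ out to a flat family $\mathcal Q$ over an open subset of $\Z'$, so small that the fibers in characteristic zero are not uniruled. Let $I_j\to G\times\Z$ parametrize the isomorphisms
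\[
\mathcal Q_{g(z)}\to\mathcal P_{j,z}
\]
that pull $\Os(1)$ back to $mH$, over the open set of pairs $(g,z)$ where both families are defined. This morphism is separated and of finite type. It is quasi-finite in characteristic zero: the automorphisms of a variety preserving an ample line bundle form a linear algebraic group, which is finite if the variety is not uniruled.

The finitely many schemes $I_j$ depend only on $X$ and $Y$, so we may assume that Lemma~\ref{lem: sections} holds for all of them at $v$. The isomorphism $\beta_0$ is a rational section of $(I_j)_{g_0}\to Z_v$. Hence $(g_0,\beta_0)$ lifts to a point $g\in G(\Os_v)$ and an isomorphism $\beta\colon g^*\mathcal Q\to\mathcal P_j$ over an open set meeting $Z_v$. The birational map $\varphi=\beta^{-1}\circ\alpha\colon X\dashrightarrow Y$ has reduction $\beta_0^{-1}\circ\alpha_v=\psi$.
\end{proof}

\section{Applications}

\subsection{Birational classes}

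\begin{proof}[Proof of Theorem~\ref{th: B}]
By Lemma~\ref{lem: Pic}, almost all places are non-jumping. So (1) follows from Theorem~\ref{th: A}. The homomorphism in (2) exists by Lemma~\ref{lem: MM}, and it is surjective by Theorem~\ref{th: A} with $Y=X$.
\end{proof}

\begin{corollary}
Let $X$ be a smooth projective variety over $\Qb$ with a good minimal model and $H^2(X,\Os_X)=0$.
\begin{enumerate}
\item If $\Bir(X)$ is finite, then $\Bir(X_v)\cong\Bir(X)$ for almost all $v$.
\item If $X_v$ is birational to a variety defined over the prime field for almost all $v$, then $X$ is birational to all of its Galois conjugates.
\end{enumerate}
\end{corollary}

\begin{proof}
Finitely many distinct birational maps have distinct reductions at almost all places. With Theorem~\ref{th: B}(2), this proves (1).

For (2), let $X$ be defined over a Galois number field $k$, and let $\tau\in\operatorname{Gal}(k/\Q)$. By Chebotarev's theorem, $\tau$ is the Frobenius element of places $v$ in infinitely many residue characteristics. At such a place $(X^\tau)_v$ is the Frobenius twist of $X_v$, which is birational to $X_v$ by hypothesis. Now apply Theorem~\ref{th: B}(1).
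\end{proof}

\subsection{Isomorphisms}

\begin{theorem}\label{th: iso}
Let $X$ and $Y$ be smooth projective varieties over $\Qb$ with torsion canonical classes. For almost all $v$ that are non-jumping for $X$, every isomorphism $X_v\to Y_v$ is the reduction of an isomorphism $X\to Y$.
\end{theorem}

\begin{proof}
Run the proof of Theorem~\ref{th: A} with $X=X_\mn$ and $Y=Y_\mn$, so that $Z$ is a point. If $\psi$ is an isomorphism, then $D_v$ is ample, and hence so is its lift $D$. The map $\alpha\colon X\dashrightarrow P_j$ to the ample model of $D$ is then an isomorphism. Since $\beta\colon Y\to P_j$ is an isomorphism, so is $\varphi=\beta^{-1}\circ\alpha$.
\end{proof}

The condition on Picard numbers cannot be removed, as a classical example shows.

\begin{example}\label{ex: jump}
Let $C_1$ and $C_2$ be the elliptic curves $y^2=x^3+x$ and $y^2=x^3+1$, and put $X=C_1\times C_1$ and $Y=C_2\times C_2$. The curves have complex multiplication by different fields. So $X$ and $Y$ are not isogenous, and in particular not birational. If $p\equiv11\pmod{12}$, both curves have supersingular reduction. By a theorem of Deligne \cite[Theorem 3.5]{Shi79}, all products of two supersingular elliptic curves over $\overline{\mathbb{F}}_p$ are isomorphic. Thus $X_v\cong Y_v$ in infinitely many residue characteristics. At these places the Picard number jumps from $4$ to $6$.
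\end{example}

\begin{thebibliography}{ELMNP09}

\bibitem[Amb05]{Amb05} F. Ambro, \textit{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).

\bibitem[Bha20]{Bha20} B. Bhatt, \textit{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BMP+23]{BMP23} B. Bhatt, L. Ma, Zs. Patakfalvi, K. Schwede, K. Tucker, J. Waldron, J. Witaszek, \textit{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES 138 (2023).

\bibitem[Bir19]{Bir19} C. Birkar, \textit{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[Bir23]{Bir23} C. Birkar, \textit{Geometry of polarised varieties}, Publ. Math. IH\'ES 137 (2023).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

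\bibitem[BMS08]{BMS08} M. Blickle, M. Musta\c{t}\u{a}, K. Smith, \textit{Discreteness and rationality of F-thresholds}, Michigan Math. J. 57 (2008).

\bibitem[BFJ09]{BFJ09} S. Boucksom, C. Favre, M. Jonsson, \textit{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem[ELMNP09]{ELMNP09} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, M. Popa, \textit{Restricted volumes and base loci of linear series}, Amer. J. Math. 131 (2009).

\bibitem[EO15]{EO15} H. Esnault, K. Oguiso, \textit{Non-liftability of automorphism groups of a K3 surface in positive characteristic}, Math. Ann. 363 (2015).

\bibitem[HMX18]{HMX18} C. Hacon, J. McKernan, C. Xu, \textit{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. 20 (2018).

\bibitem[Kee08]{Kee08} D. Keeler, \textit{Fujita's conjecture and Frobenius amplitude}, Amer. J. Math. 130 (2008).

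\bibitem[KL20]{KL20} C. Khare, M. Larsen, \textit{Abelian varieties with isogenous reductions}, C. R. Math. 358 (2020).

\bibitem[Kol93]{Kol93} J. Koll\'ar, \textit{Effective base point freeness}, Math. Ann. 296 (1993).

\bibitem[Kol96]{Kol96} J. Koll\'ar, \textit{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LM09]{LM09} R. Lazarsfeld, M. Musta\c{t}\u{a}, \textit{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[LiM18]{LiM18} M. Lieblich, D. Maulik, \textit{A note on the cone conjecture for K3 surfaces in positive characteristic}, Math. Res. Lett. 25 (2018).

\bibitem[LS14]{LS14} C. Liedtke, M. Satriano, \textit{On the birational nature of lifting}, Adv. Math. 254 (2014).

\bibitem[MM64]{MM64} T. Matsusaka, D. Mumford, \textit{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).

\bibitem[P\u{a}u07]{Pau07} M. P\u{a}un, \textit{Siu's invariance of plurigenera: a one-tower proof}, J. Differential Geom. 76 (2007).

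\bibitem[Ray79]{Ray79} M. Raynaud, \textit{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque 64 (1979).

\bibitem[Ser26a]{Ser26a} D. Serebrennikov, \textit{Constructibility aspects of the cone conjecture}, arXiv:2604.27303.

\bibitem[Ser26b]{Ser26b} D. Serebrennikov, \textit{Towards the Global Torelli Theorem}, arXiv:2608.27441.

\bibitem[Ser26c]{Ser26c} D. Serebrennikov, \textit{Constructible properties of minimal models}, arXiv:2611.25693.

\bibitem[Shi79]{Shi79} T. Shioda, \textit{Supersingular K3 surfaces}, in Algebraic Geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979.

\bibitem[Siu98]{Siu98} Y.-T. Siu, \textit{Invariance of plurigenera}, Invent. Math. 134 (1998).

\bibitem[Xu26]{Xu26} F. Xu, \textit{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\end{thebibliography}

\end{document}
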